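\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,tikz-cd,hyperref}
\usepackage[a4paper,margin=3cm]{geometry}

\newcommand{\defterm}[1]{\emph{#1}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\newtheorem{construction}[thm]{Construction}

\newcommand{\ints}{\mathbb{Z}}
\newcommand{\nats}{\mathbb{N}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calM}{\mathcal{M}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\Mod}{\mathsf{Mod}}
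\newcommand{\Inj}{\mathrm{Inj}}
\newcommand{\Cyl}{\mathrm{Cyl}}
\newcommand{\Vx}{\mathrm{Vert}}
\newcommand{\Arc}{\mathrm{Arc}}
\newcommand{\Link}{\mathrm{Link}}
\newcommand{\Turn}{\mathrm{Turn}}
\newcommand{\gen}{\mathrm{gen}}

\title{Simply Connected Homotopy Types of First-Order Theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
A simply connected homotopy type is the classifying space of the category of models of a complete first-order theory if and only if it is the realization of a simplicial profinite set. In particular, every countable simply connected CW complex comes from a theory, while some simply connected complex of dimension three does not.
\end{abstract}
\maketitle

\section{Introduction}

Let $T$ be a complete first-order theory, and let $\Mod(T)$ be the category of its models and elementary embeddings. Campion, Cousins and Ye \cite{CCY} identified the fundamental group of the classifying space $|\Mod(T)|$ with the Lascar group of $T$. Campion and Ye \cite{CY1} then realized every homotopy type by an abstract elementary class, and left the first-order case open.

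\begin{question}[{cf.\ \cite[Question 1.1(1)]{CY1}}]\label{question}
Which homotopy types have the form $|\Mod(T)|$?
\end{question}

The first theory with nontrivial higher homotopy appeared in \cite{CY2}: dense cyclic orders give $\mathbb{CP}^\infty$. Here we answer Question \ref{question} for all simply connected homotopy types, that is, for theories with trivial Lascar group. A \defterm{simplicial profinite set} is a simplicial object in profinite sets and continuous maps. Its realization is that of the underlying simplicial set, so the topology is forgotten and nothing is completed.

\begin{thm}\label{thm:main}
For a simply connected CW complex $X$, the following are equivalent.
\begin{enumerate}
\item $X\simeq|\Mod(T)|$ for some complete first-order theory $T$.
\item $X\simeq|Y|$ for some simplicial profinite set $Y$.
\end{enumerate}
\end{thm}

The implication $(1)\Rightarrow(2)$ is short (Theorem \ref{thm:nec}), and is close in spirit to Haine's condensed refinement of $|\Mod(T)|$ \cite{haine}. For the converse we use the theory of torsors under a decreasing family of groups, whose classifying space is made of ultrafilters on these groups (Theorem \ref{thm:tors}). The problem becomes a version of the Kan--Thurston theorem \cite{KT} with uniform bounds. In Section \ref{sec:actions} we obtain the homology of $Y$ as a colimit over a sequence of such families, with bounds that deteriorate along the sequence. In Sections \ref{sec:trees} and \ref{sec:construction} we realize the mapping telescope of the sequence by a single family of groups acting on a dense tree. Reversing an arc of the tree contributes unwanted copies of $\mathbb{RP}^\infty$, and the last step is arranged so that they cancel.

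Several ideas are borrowed. Adding a torsor is a standard source of Lascar groups \cite{ziegler}. Acyclicity by infinite repetition goes back to Mather \cite{mather}. Our tree groups are modelled on the universal groups of Burger and Mozes \cite{BM} and the kaleidoscopic groups of Duchesne, Monod and Wesolek \cite{DMW}. We control germs at vertices for the same reason that Monod and Nariman use fat points \cite{MN}. The paths in Lemma \ref{lem:extend} play the role of the canonical representatives of Rips and Sela \cite{RS}.

Section \ref{sec:examples} gives two applications. Every countable simply connected CW complex has the form $|\Mod(T)|$ (Example \ref{eg:countable}), and there is a simply connected Moore space which does not, whatever the size of the language (Example \ref{eg:analytic}).

\subsection*{Conventions}
Set-theoretic size is handled as in \cite{CY1}. Theories may have many sorts. Homology has integer coefficients.

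\section{Background in simplicial homotopy theory}

Categories are treated as simplicial sets through their nerves, and $BG$ is the nerve of a group $G$. If $G$ acts on a set, category or (semi)simplicial set $X$, then $G\ltimes X$ is the homotopy quotient, with $n$-simplices $G^n\times X_n$. For a nonempty set $S$, let $ES$ be the contractible simplicial set with $n$-simplices $S^{n+1}$. The injective tuples form a semisimplicial set $\Inj(S)$, which is contractible if $S$ is infinite. We write $\Cyl(A\leftarrow C\to B)$ for the double mapping cylinder, $A/C$ for the mapping cone, and $A\sim B$ if $A$ and $B$ are joined by a zigzag of homology isomorphisms.

\begin{fact}[\cite{bousfield}]\label{fact:bousfield}
If $A\sim B$ and both are simply connected, then $|A|\simeq|B|$. Indeed, homology localization inverts the zigzag and fixes simply connected spaces.
\end{fact}

Let $\calF$ be the category of the sets $\{0\}$, $\{0,1\}$ and injections. The functor $\calF\to B\ints/2$, $f\mapsto f(0)$, is a weak equivalence (cf.\ \cite[Example 5.2]{CY1}). For a $G$-set $S$, let $\calS(G,S)$ be the category of injective tuples of length one or two in $S$, where a morphism $\bar d\to\bar e$ is an element of $G$ carrying the entries of $\bar d$ to entries of $\bar e$. It models the homotopy quotient of the complete graph on $S$, and maps to $BG$ and to $\calF$.

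\begin{Def}[Systems]
Let $I$ be a directed poset with least element $0$. A \defterm{system} is an inverse system $A=(A_i)_{i\in I}$ of simplicial sets. A \defterm{system of groups} is a family of groups with $G_j\le G_i$ for $j\ge i$. We put
\[\beta A=\varprojlim_i\beta(A_i),\]
where the set of ultrafilters is taken in each degree. An \defterm{ultraproduct} of $A$ is a simplicial set $\prod_{x\in X}A_{i(x)}/\calU$, for any function $i:X\to I$ and any ultrafilter $\calU$ on $X$.
\end{Def}

Both operations preserve finite disjoint unions, hence double mapping cylinders.

\begin{Def}[Uniform equivalence]
A group $H$ is \defterm{$\calU$-small} if $|H|<|\nats^X/\calU|$. A \defterm{$\calU$-equivalence} is a homology isomorphism which induces a weak equivalence on $\mathrm{Map}(-,BH)$ for all $\calU$-small $H$. A group $N$ is \defterm{null} (for $\calU$) if $BN\to *$ is a $\calU$-equivalence, that is, if $N$ is acyclic and has no nontrivial $\calU$-small quotient. A map of systems is a \defterm{uniform equivalence} if each of its ultraproducts, along any $\calU$, is a $\calU$-equivalence.
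\end{Def}

The $\calU$-equivalences satisfy two-out-of-three and are closed under homotopy colimits. The condition on small groups will be used only to control $\pi_1$.

\begin{Def}
A group $N$ is \defterm{displaceable} if for each finitely generated $H\le N$ there are $\delta\in N$ and a homomorphism $\psi:H\to N$ such that
\[\psi(h)=h\,\delta\psi(h)\delta^{-1}\quad(h\in H),\qquad [H,\delta^kH\delta^{-k}]=1\quad(k\ge1).\]
\end{Def}

\begin{fact}[\cite{berrick,varadarajan}]\label{fact:binate}
A group satisfying the first of these two conditions (a \defterm{binate} group) is acyclic.
\end{fact}

Products and ultraproducts of displaceable groups are displaceable: choose $\delta$ and $\psi$ in each coordinate.

\begin{eg}\label{eg:perm}
If $H$ consists of permutations supported on a set $Z$ and the sets $\delta^kZ$ are pairwise disjoint, then $\psi(h)=\prod_{k\ge0}\delta^kh\delta^{-k}$ is as required. So for infinite $\kappa<|\Omega|$, the permutations of $\Omega$ with support of size at most $\kappa$ form a displaceable group. Every group embeds in one of these.
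\end{eg}

\begin{lem}\label{lem:null}
Fix an ultrafilter $\calU$.
\begin{enumerate}
\item Ultraproducts along $\calU$ of displaceable groups are null. Extensions of null groups by null groups are null.
\item Suppose a functor induces, on the groupoids of chains of $n$ composable morphisms, a full and essentially surjective functor with null kernels, for every $n\ge0$. Then it is a $\calU$-equivalence.
\item If $G$ acts on a set $S$ and the pointwise stabilizers of nonempty finite sets are null, then $G\ltimes\Inj(S)\to\Inj(S)/G$ is a $\calU$-equivalence.
\end{enumerate}
\end{lem}
\begin{proof}
Such an ultraproduct $N$ is acyclic, hence perfect, by Fact \ref{fact:binate}. If $H\le N$ is finitely generated and $\delta$ is chosen coordinatewise, then $H$ commutes with $\delta^kH\delta^{-k}$ for all $k\ge1$ in $\nats^X/\calU$. A homomorphism to a small group kills one of these $\delta^k$. So its image is abelian, hence trivial.

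A full and essentially surjective functor of groupoids is a homotopy colimit of the maps $BN\to*$, where $N$ runs over its kernels. This gives the claim on extensions. Applied in each degree it gives (3), and also (2), since a category is the homotopy colimit of its groupoids of chains.
\end{proof}

\begin{lem}\label{lem:transfer}
Let $(f^n:A^n\to B^n)_{n\in\nats}$ be a map of direct sequences of systems. Suppose that for every choice of $X,i,\calU$, the colimit over $n$ of the ultraproducts of the $f^n$ is a homology isomorphism. Then so is $\varinjlim_n\beta f^n$. In particular, $\beta$ takes uniform equivalences to homology isomorphisms.
\end{lem}
\begin{proof}
Let $C^n_i$ be the algebraic mapping cone of $f^n_i$ on unnormalized chains, with the $\ell^1$-norm. For all $n,d,k$ there is $r$ such that, for every $i$, each $d$-cycle of norm at most $k$ in $C_i^n$ bounds a chain of norm at most $r$ in $C_i^{n+r}$. Otherwise, a nonprincipal ultraproduct of counterexamples for $r=1,2,\dots$ would give a cycle which never bounds.

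Fix $n$ and $d$. By induction on the degree, filling $x-h_i\partial x$ for each basis element $x$, we find $r$ and homomorphisms $h_i:C_i^n\to C_i^{n+r}$ in degrees at most $d$, of norm at most $r$, such that $\partial h_i+h_i\partial$ is the structure map. A homomorphism $\ints[S]\to\ints[S']$ of norm at most $r$ is, on each piece of a finite partition of $S$, a signed sum of at most $r$ functions. So it extends to $\ints[\beta S]\to\ints[\beta S']$ with the same bound. This extension respects sums and composites, being a restriction of the double adjoint for the pairing with bounded functions. Thus the identity for $h_i$ persists after passing to ultrafilters.

Now take a $d$-cycle of norm $k$ in the cone of $\beta f^n$. For each $i$, the signed tuples of at most $kr$ ultrafilters which fill its image at level $i$ and stage $n+r$ form a nonempty compact Hausdorff space. A point of the inverse limit of these spaces fills the cycle.
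\end{proof}

\section{First-order theories and systems of groups}

We use the following observation twice. Let $H$ be a functor from a category $\calC$ to contractible (semi)simplicial sets. Suppose that, for each $n$, every component of the category of elements of $H_n$ has an initial object. Then
\begin{equation}\label{eq:colim}
\calC\simeq\operatorname{hocolim}H\simeq\operatorname{colim}H,
\end{equation}
and the $n$-simplices of the colimit are these components.

\begin{thm}\label{thm:nec}
For every theory $T$ there is a simplicial profinite set $Y$ with $|\Mod(T)|\simeq|Y|$.
\end{thm}
\begin{proof}
We choose well-ordered sets of variables $W_n$ by induction, and put $X_n=\coprod_{[k]\hookrightarrow[n]}W_k$, the union being over order-preserving injections. To each $w\in W_n$ we attach a formula $\varphi_w(y,\bar x)$, where each variable in $\bar x$ comes from a proper face of $[n]$ or precedes $w$. Closing off in $\omega$ steps, we arrange that every formula $\varphi(y,\bar x)$ with $\bar x$ in $X_n$ is attached to some $w\in W_n$. The other variables of $X_n$ inherit formulas from the faces.

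For a model $M$, let $H_n(M)$ be the set of assignments $X_n\to M$ satisfying all the conditions $\exists y\,\varphi_w(y,\bar x)\to\varphi_w(w,\bar x)$. Every boundary in the semisimplicial set $H(M)$ can be filled by choosing witnesses, so $H(M)$ is contractible. The image of such an assignment is an elementary submodel by the Tarski--Vaught test. Hence the components of the category of elements of $H_n$ are the complete types in $X_n$ containing these conditions, and each has an initial object. These types form a semisimplicial profinite set. Apply \eqref{eq:colim} and adjoin degeneracies freely, which involves only finite disjoint unions.
\end{proof}

\begin{thm}\label{thm:tors}
For every system of groups $G$ there is a complete theory $T$ with $|\Mod(T)|\simeq|\beta BG|$.
\end{thm}
\begin{proof}
Let $\mathbb G$ be the set $G_0$ with all finitary functions and relations. For each $i$ add a sort $P_i=G_i$, carrying only the right action of $G_i\subseteq\mathbb G$ and the inclusions $P_j\to P_i$. Let $T$ be the theory of this structure. For a model $M$ put $P(M)=\varprojlim P_i(M)$. The ultrapower along a cofinal ultrafilter on $I$ is a functor into the full subcategory $\calC$ where $P(M)\neq\emptyset$, and receives a natural map from the identity. So $\calC\simeq\Mod(T)$.

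A formula mentions only sorts $P_i$ with $i\le j$, for some $j$, and left translations by $G_j$ are automorphisms of that reduct. So once a point of $P(M)$ is named, $M$ is interpreted in its first sort, just as in the standard model. Therefore the category of models with $n+1$ points of $P(M)$ is equivalent to the category of elementary extensions $\mathbb G^*$ of $\mathbb G$ with an $n$-tuple in $\bigcap_iG_i^*$, the tuple of successive quotients. Its components are the types of such tuples, that is, the ultrafilters on $G_0^n$ containing every $G_i^n$. Each component has an initial object because $\mathbb G$ has Skolem functions. Apply \eqref{eq:colim} to $H(M)=EP(M)$.
\end{proof}

\section{Homogeneous actions}\label{sec:actions}

An \defterm{action} $(G,S)$ is a system of groups $G$ with a $G_0$-set $S_0$ and $G_i$-invariant subsets $S_i$, decreasing in $i$.

\begin{construction}\label{con:glue}
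Let $(G,S)$ be an action. A \defterm{request of level $j$} consists of a nonempty injective tuple $\bar u$ in $S_j$ and one of the following:
\begin{enumerate}
\item[(R1)] a finite set $B$ obtained by adding new elements to $\bar u$;
\item[(R2)] an injective tuple $\bar v$ in $S_j$ of the same length;
\item[(R3)] a displaceable group $C$ containing the stabilizer $H$ of $\bar u$ in $G_j$.
\end{enumerate}
Given a family of requests, form for each $i$ a graph of groups with central vertex group $G_i$ and one edge for each request of level $j\ge i$. For (R1) the edge leads to a new vertex, and both have trivial group. For (R2) it is a loop with trivial group. For (R3) it has group $H$ and leads to a new vertex with group $C$. Let $G_i'$ be the fundamental group and $\calT_i$ the Bass--Serre tree.

Put the set $S_i$ at the central vertex, and $B$ or $\bar u$, with trivial action, at the other vertices. Each node of $\calT_i$ then carries a set, its \defterm{bag}. Gluing adjacent bags along the given tuples yields a $G'_i$-set $S'_i\supseteq S_i$. In it, $B$ embeds over $\bar u$ in case (R1), the stable letter sends $\bar u$ to $\bar v$ in case (R2), and $C$ fixes $\bar u$ in case (R3).

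The nodes whose bags contain $u\in S_i'$ form a subtree $\calT(u)$. Each edge $e$ carries, equivariantly, a tuple $\bar u_e$ enumerating the intersection of its two bags. If $u,v$ share no bag, let $\ell(u,v)$ be the shortest path from $\calT(u)$ to $\calT(v)$.

For $j\ge i$ the map $\calT_j\to\calT_i$ is locally injective, hence injective, and it preserves the tuples $\bar u_e$. Consequently $G_j'\to G_i'$ and $S_j'\to S_i'$ are injective, so $(G',S')$ is an action. Moreover, for elements of $S_j'$, the relation of sharing a bag and the paths $\ell(u,v)$ are the same in both trees.
\end{construction}

Our first use of this construction is auxiliary. Let $V$ be a system of groups with a \defterm{sign} homomorphism $V_0\to\{\pm1\}$ and an involution $s\in\bigcap_iV_i$ of sign $-1$. A \defterm{marking of level $i$} on a set assigns a sign to each element and a coset in $V_i/\langle s\rangle$ to each two-element subset. The group $V_i$ acts on markings by left multiplication. Let $\calM_i$ be the homotopy quotient by $V_i$ of the category of marked objects of $\calF$.

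\begin{lem}\label{lem:vertex}
There are an action $(W,D)$ with each $D_i$ infinite, a map of systems of groups $\rho:W\to V$, and compatible $\rho$-equivariant markings of level $i$ on the $D_i$, such that $BW\to BV$ and $\calS(W,D)\to\calM$ are uniform equivalences.
\end{lem}
\begin{proof}
Start with the trivial group and two points, with signs $+1$ and coset $\langle s\rangle$. Apply Construction \ref{con:glue} $\omega$ times, each time using all levels $j$ and all tuples $\bar u$ of length at least two. Make a request (R1) for each finite marked extension of $\bar u$ of level $j$, a request (R2) for each $\bar v$ and each $a\in V_j$ carrying the marking of $\bar u$ to that of $\bar v$, and one request (R3). Extend $\rho$ by sending the stable letter to $a$ and $C$ to $1$. This is consistent, because an element of $V_j$ fixing a sign and a coset is trivial.

The bags are now marked. We mark a pair $\{u,v\}$ sharing no bag by copying the coset of another pair. If $\ell(u,v)$ has a middle edge, with tuple $\bar x$, use $\{x_0,x_1\}$. If it has a middle node, between edges with tuples $\bar x$ and $\bar y$, use the first of $\{x_0,y_0\}$, $\{x_1,y_1\}$, $\{x_0,x_1\}$ which has two elements. This rule is symmetric, equivariant and independent of the level.

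In the union, every finite marked extension of a finite subset is realized over it. If $a\in V_i$ carries the marking of $\bar u$ to that of $\bar v$, some $w\in W_i$ over $a$ sends $\bar u$ to $\bar v$; for tuples of length less than two, first extend them. Stabilizers of tuples of length at least two are displaceable.

Pass to an ultraproduct, and let $N_F$ be the pointwise stabilizer in $\ker\rho$ of a finite set $F$. It is null if $|F|\ge2$. The $m$-simplices of $\Inj(D\setminus F)/N_F$ are the markings of $F\sqcup[m]$ extending that of $F$. This complex is contracted by prepending a point with sign $+1$ and all cosets $\langle s\rangle$. By Lemma \ref{lem:null}(3), $N_F$ is null for $|F|=1$, and then for $F=\emptyset$. Now apply Lemma \ref{lem:null}(2).
\end{proof}

For the rest of this section, $Y$ is a pointed, simply connected simplicial profinite set. It is the limit of its degreewise finite quotients $Y_i$, $i\in I$, since a continuous map from $Y_n$ to a finite set $F$ induces a map from $Y$ to the simplicial set $[m]\mapsto F^{\Delta([n],[m])}$.

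Let $RA=\bigcup_kR^kA$ be the free Kan complex with chosen horn fillers on $A$ \cite{nikolaus}. Here $R^0A=A$, and $R^{k+1}A$ is obtained by filling the horns of $R^kA$ not contained in $R^{k-1}A$. By induction on $k$, maps preserve the stage at which a simplex appears, and $R^k$ preserves degreewise finiteness and cofiltered limits.

Let $K_i\subseteq RY_i$ consist of the simplices whose $1$-skeleton is the base point. It has horn fillers natural in $i$: use the base point in dimensions at most two, and the chosen fillers above that. Hence a map $A\to K_i$ extends naturally to $RA$. For nondecreasing $f:\nats\to\nats$, let $K_i^f\subseteq K_i$ consist of the simplices all of whose $m$-dimensional faces lie in $R^{f(m)}Y_i$, for all $m$. This is a degreewise finite simplicial set. We have:
\begin{itemize}
\item[($*$)] If $A\to K_i^f$ is a map and $x$ is a simplex of $RA$, then the image of $x$ lies in $R^kY_i$, with $k$ depending only on $x$ and $f$.
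\end{itemize}
A \defterm{labelling of level $i$ bounded by $f$} on a set $S$ is a map $ES\to K_i^f$ which is constant on every $E\{u,v\}$. A labelling of an action is a compatible family of invariant labellings of the $S_i$.

\begin{lem}\label{lem:extend}
Let $(G,S)$ have a labelling bounded by $f$. Consider a family of requests whose tuples have length at most $n$. For requests of level $j$, suppose that each $B$ has a labelling of level $j$ bounded by $f$ extending that of $\bar u$, and that each $\bar v$ has the same labelling of level $j$ as $\bar u$. Then these labellings extend to a labelling of $(G',S')$ bounded by some $f'$.
\end{lem}
\begin{proof}
The bags are labelled compatibly. We first join any two distinct elements by a path $P(u,v)$ in which consecutive vertices share a bag. If $u,v$ share a bag, this is the edge $uv$. Otherwise, define the \defterm{span} of $w$ on a path of $\calT_i$ to be the interval of edges $e$ with $w\in\bar u_e$. List the maximal spans $\alpha_1,\dots,\alpha_p$ on $\ell(u,v)$ from left to right; they cover $\ell(u,v)$. Among the elements with span $\alpha_k$, let $w_k^-$ be the first in the tuple of the first edge of $\alpha_k$, and $w_k^+$ the first in the tuple of its last edge. Let $P(u,v)$ be $u,w_1^-,w_1^+,\dots,w_p^-,w_p^+,v$ with repetitions deleted. Note that $P(v,u)$ is the reverse path.

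For a finite nonempty set $A$, let $U(A)$ be the graph formed by $A$ and the paths between its elements. Call a vertex \defterm{essential} if it lies in $A$, lies on a cycle, or has valence different from two.

\emph{Claim. The number of essential vertices is bounded in terms of $|A|$ and $n$.}

Cut the subtree spanned by the paths $\ell(u,v)$, $u,v\in A$, at its branch nodes and at the ends of these paths. This gives boundedly many pieces. Call $w$ \defterm{special} if it lies in $A$ or in the tuple of an end edge of a piece. There are boundedly many special elements. Let $\sigma\subseteq\ell(u,v)$ be a piece. If $w$ is special, then $\calT(w)\cap\sigma$ is empty or contains an end node of $\sigma$. For $w\in A$ this holds because otherwise $\ell(u,w)$ would end inside $\sigma$.

Let $\alpha_1,\dots,\alpha_q$ now be the maximal spans on $\sigma$ containing neither end edge, and let $P_\sigma$ be the path $w_1^-,\dots,w_q^+$ they determine. It is a subpath of $P(u',v')$ whenever $\sigma\subseteq\ell(u',v')$, and its vertices occur in no other way. Every nonspecial vertex of $U(A)$ lies on some $P_\sigma$. So it suffices to show that if $q>n$, no edge of $P_\sigma$ lies on a cycle.

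If $q>n$, the last edge $e$ of $\alpha_1$ precedes $\alpha_q$, since otherwise all $q$ spans would contain $e$. A vertex of $U(A)$ in $\bar u_e$ but outside $P_\sigma$ would be special. Its span would then strictly contain $\alpha_1$ or $\alpha_q$, contrary to maximality. Thus for each vertex $w$ outside $P_\sigma$, the subtree $\calT(w)$ lies on one side of $e$, and vertices on opposite sides are not adjacent. The outside neighbours of the first vertex of $P_\sigma$ are on the left, and those of the last vertex are on the right. So $P_\sigma$ is the only connection between the two sides, which proves the Claim.

Let $F$ be the vertex set of a $2$-edge-connected component of $U(A)$ containing a cycle. Let $L(F)\subseteq EF$ consist of the tuples lying in a single bag. As $F$ is connected, the bags meeting $F$ form a subtree in which adjacent bags share an element of $F$. Hence $L(F)$ is contractible. For each such $F$, enlarge $U(A)$ by joining all pairs $w,w'\in F$ which share a bag. Let $\Pi(A)$ be the fundamental groupoid of the enlarged graph, on the set of essential vertices. Glue the complexes $L(F)$ to the nerve of $\Pi(A)$ along the corresponding $E\{w,w'\}$, and call the result $C(A)$.

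Up to homotopy, $C(A)$ is a tree of the complexes $L(F)$, so it is contractible. It is functorial for inclusions of finite sets, and contains $EA$ if $|A|\le2$ or $A$ lies in a bag. It maps to $K_i^f$, by the labellings of the bags on each $L(F)$ and constantly on $\Pi(A)$.

Let $\bar u$ be a tuple with set of entries $A$. Its \defterm{shape} consists of $U(A)$ with inessential vertices suppressed, the indexed entries and paths $P(u_a,u_b)$ in it, and the family of sets of essential vertices which lie in a bag. The shape has no nontrivial automorphisms, and determines $C(A')$ for all $A'\subseteq A$. By the Claim, there are finitely many shapes of each length.

By induction on the length, choose simplices $\phi(\bar u)\in RC(A)$, compatible with faces and degeneracies and depending only on the shape. Take $\phi(\bar u)=\bar u$ if $|A|\le2$ or $A$ lies in a bag. For other nondegenerate tuples take any filler, which exists because $RC(A)$ is a contractible Kan complex. Label $\bar u$ by the image of $\phi(\bar u)$ in $K_i$. This labelling is invariant and compatible across levels, and it is bounded by ($*$).
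\end{proof}

\begin{thm}\label{thm:chain}
There is an increasing sequence of actions $(G^n,S^n)$, with all $S^n_i$ infinite, such that, writing $\calS^n=\calS(G^n,S^n)$:
\begin{enumerate}
\item $\beta BG^0$ is acyclic, and $\beta\calS^0\to\varinjlim_n\beta\calS^n$ is a homology isomorphism;
\item $\varinjlim_n\beta BG^n\sim Y$.
\end{enumerate}
\end{thm}
\begin{proof}
At all levels, let $G^0$ be the group of countably supported permutations of an uncountable set $S^0$, with the constant labelling. Suppose $(G^n,S^n)$ has a labelling bounded by $f_n\ge n$.

For $m\ge2$ let $E'[m]\subseteq E[m]$ be the union of $\Delta[m]$ and the $EF$ with $F\subsetneq[m]$. It is contractible, because $\partial\Delta[m]\to\bigcup_FEF$ is a weak equivalence. So the inclusion $E'[m]\to RE'[m]$ extends to $E[m]$. By ($*$) there is $f_n'\ge f_n$ such that for $m\le n$, every map $E'[m]\to K_i^{f_n}$ extends to $E[m]\to K_i^{f_n'}$.

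At every level make a request (R1) for each labelled set of size at most $n+1$ bounded by $f_n'$, attached at one point. Make all requests (R2) between equally labelled tuples of length at most $n+1$, and one request (R3) for each tuple of length at most $n+1$. Lemma \ref{lem:extend} gives $(G^{n+1},S^{n+1})$, with a labelling bounded by some $f_{n+1}>f_n'$.

Take an ultraproduct and then the colimit over $n$. We obtain a group $G$ acting on a set $S$, and an invariant map $ES\to K$, where $K$ comes from the systems $K^{f_n}$. By (R3), stabilizers of nonempty tuples are null. By (R2), two injective tuples lie in the same orbit exactly when their labellings agree almost everywhere. In particular $G$ is $2$-transitive, so $\calS(G,S)\to\calF$ is a homology isomorphism by Lemma \ref{lem:null}(2). The same holds at stage $0$, and (1) follows from Lemma \ref{lem:transfer}.

The map $\Inj(S)/G\to K$ has the right lifting property against boundary inclusions. In dimensions $0$ and $1$ both sides are points. In dimension $m\ge2$ a lifting problem gives, for some $n\ge m$ and almost all indices, a map $E'[m]\to K_i^{f_n}$. This extends to a labelling of $[m]$ bounded by $f_n'$, which is realized by (R1). So $\Inj(S)/G\to K$ is a weak equivalence, and by Lemma \ref{lem:null}(3) both maps in $BG\leftarrow G\ltimes ES\to K$ are homology isomorphisms. Lemma \ref{lem:transfer} gives
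\[\varinjlim_n\beta BG^n\sim\varinjlim_n\varprojlim_iK_i^{f_n}.\]
The right side consists of the simplices of the Kan complex $RY$ whose $1$-skeleton is the base point. It is weakly equivalent to $Y$, as $Y$ is simply connected.
\end{proof}

\section{Groups acting on dense trees}\label{sec:trees}

We shall build trees whose vertices have prescribed symmetries, and along whose arcs a $\Gamma$-torsor is transported. In the next definition, $\tau$ describes the effect of a symmetry on the torsor, and $t$ transports it through a vertex.

\begin{Def}[Patterns and reductions]
A \defterm{pattern} consists of:
\begin{itemize}
\item a group $\Gamma$ with a subgroup $\Gamma^+$ of index two, the elements outside $\Gamma^+$ being called \defterm{odd};
\item a groupoid $\calV$ of \defterm{types}, and a functor assigning to each type $x$ a set $D_x$ of \defterm{directions};
\item elements $\tau(v,d)\in\Gamma^+$ for $v:x\to x'$ and $d\in D_x$, and odd elements $t(e,d)$ for distinct $d,e\in D_x$.
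\end{itemize}
These must satisfy $t(d,e)=t(e,d)^{-1}$ and
\[\tau(v'v,d)=\tau(v',vd)\tau(v,d),\qquad t(ve,vd)\tau(v,d)=\tau(v,e)t(e,d).\]

A \defterm{reduction} $\calE$ of the pattern consists of a subgroup $\Gamma_\calE\le\Gamma$ containing odd elements, and a groupoid $\calV_\calE$ of \defterm{$\calE$-types}. An $\calE$-type is a triple $(x,D,r)$, where $D\subseteq D_x$ is infinite and $r:D\to\Gamma/\Gamma_\calE$ satisfies $t(e,d)r(d)=r(e)$. We require that an $\calE$-type be determined by $x$ and any one pair $(d,r(d))$. The morphisms $(x,D,r)\to(x',D',r')$ are some of the $v:x\to x'$ with $vD=D'$ and $r'(vd)=\tau(v,d)r(d)$. One $\calE$-type is distinguished as the \defterm{root type}.

Write $\calE'\le\calE$ if $\Gamma_{\calE'}\le\Gamma_\calE$, each $\calE'$-type $(x,D',r')$ has a corresponding $\calE$-type $(x,D,r)$ with $D'\subseteq D$ and $r'(d)\subseteq r(d)$, and this correspondence preserves the morphisms and the root type.
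\end{Def}

Let $\calA_\calE=\Gamma\ltimes\Gamma/\Gamma_\calE$, which is equivalent to $B\Gamma_\calE$. Let $\calS_\calE$ be the category of $\calE$-types $(x,D,r)$ with an injective tuple $\bar d$ of length one or two in $D$, with morphisms as in $\calS(G,S)$. It maps to $\calA_\calE$ by $\bar d\mapsto r(d_0)$. A morphism $v:\bar d\to\bar e$ goes to $\tau(v,d_0)$ if $vd_0=e_0$, and to $t(e_0,e_1)\tau(v,d_0)$ otherwise. Put
\[P(\calE)=\Cyl(\calV_\calE\leftarrow\calS_\calE\to\calA_\calE).\]

\begin{thm}\label{thm:tree}
Fix a pattern. To each reduction $\calE$ one can assign a group $\calG(\calE)$ and maps
\[B\calG(\calE)\leftarrow P'(\calE)\to P(\calE),\]
naturally in $\calE$, with $\calG(\calE')\le\calG(\calE)$ if $\calE'\le\calE$. For every decreasing directed family of reductions with a greatest member, both maps are uniform equivalences.
\end{thm}

The proof occupies the rest of this section. A \defterm{colour} is a tuple $(y,e,e',\gamma)$, where $y$ is a type, $e\neq e'$ lie in $D_y$, and $\gamma$ is odd. The group $\Gamma^+$ acts on colours by multiplying $\gamma$ on the left.

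\begin{fact}[{\cite[Theorem A]{BG}}]\label{fact:BG}
An amalgamated product $A*_NC$ is left-orderable if $A$ and $C$ have nonempty conjugation-invariant families of left orders which restrict to the same family of orders on $N$.
\end{fact}

\begin{lem}\label{lem:line}
There are a surjection $\tilde\Gamma\to\Gamma^+$ with displaceable kernel, and a coloured linear order $\Lambda$ without endpoints in which every colour is dense, such that:
\begin{enumerate}
\item $\tilde\Gamma$ acts on the order $\Lambda$, compatibly with its action on colours;
\item $\Lambda$ is isomorphic to $\Lambda+\Lambda$, to its reverse, to its recolouring by any permutation of the colours, and to each interval $(\lambda,\mu)$ with $\lambda<\mu$ in $\Lambda\cup\{\pm\infty\}$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $A\to\Gamma^+$ be a surjection from a left-orderable group, with kernel $N$. Embed $N$ as the zeroth coordinate of $C=N^\ints\rtimes\ints$. Order $C$ lexicographically: first by $\ints$, and then by the coordinates, taken in any well-ordering, using on each coordinate the restriction of any left order of $A$. These orders form a conjugation-invariant family. By Fact \ref{fact:BG}, $A*_NC$ is left-orderable. Map it onto $\Gamma^+$ by killing $C$. Starting from a free group and repeating $\omega$ times, we obtain a left-orderable group $\tilde\Gamma$. Its kernel is displaceable: take for $\delta$ the shift, and for $\psi(h)$ the sequence equal to $h$ in the nonnegative coordinates and trivial elsewhere.

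Order the set of pairs $(c,g)$, with $c$ a colour and $g\in\tilde\Gamma$, lexicographically, and give $(c,g)$ the colour $gc$. Starting with the empty order, insert a copy of this set in every cut, and iterate transfinitely. The group $\tilde\Gamma$ acts on every stage. Put $\kappa_0=\aleph_0$, let $L_k$ be stage $\kappa_k^+$, put $\kappa_{k+1}=|L_k|$, and let $\Lambda=\bigcup_kL_k$.

Then $|L_k|\le\kappa_{k+1}$, and whenever $F<F'$ are possibly empty subsets of $L_k$ of size at most $\kappa_k$, every colour occurs in $L_k$ between them. Any two coloured orders with filtrations having these properties for large $k$ are isomorphic, by the back-and-forth argument for special models. All the orders in (2) inherit such filtrations.
\end{proof}

A \defterm{tree} is a set with a betweenness relation which is a directed union of vertex sets of finite combinatorial trees. It is \defterm{decorated} if each vertex $w$ has a type $x$, the branches at $w$ are named by distinct elements of $D_x$, and distinct vertices have odd \defterm{transports} $\gamma(u,w)=\gamma(w,u)^{-1}$ such that
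\begin{equation}\label{eq:transport}
\gamma(u,u')=\gamma(u,w)\,t(d,d')\,\gamma(w,u')
\end{equation}
whenever $u,u'$ lie in distinct directions $d,d'$ at $w$. An \defterm{isomorphism} is a bijection $g$ preserving betweenness, together with morphisms $v_w$ from the type of $w$ to that of $gw$ inducing the maps on branches, such that
\[\gamma(gu,gw)=\tau(v_u,d)\,\gamma(u,w)\,\tau(v_w,e)^{-1}.\]
Here $d$ and $e$ are the directions at $u$ and $w$ facing each other. In an \defterm{$\calE$-tree}, each vertex also has an $\calE$-type $(x,D,r)$, its branches are named in $D$, and $\gamma(u,w)$ carries the coset of $e$ to that of $d$. For isomorphisms of $\calE$-trees we require $v_w\in\calV_\calE$.

\begin{Def}[Blocks and stems]
The \defterm{block} of type $x$ is a vertex of type $x$, its \defterm{top}, with a \defterm{stem} attached in each direction. A stem at $u$ is a copy of $\Lambda$ running away from $u$, in which each point of colour $(y,e,e',\gamma)$ is replaced by a block of type $y$. The $e$-stem and $e'$-stem of this block are laid along the line, pointing backwards and forwards, and its top $w$ has $\gamma(u,w)=\gamma$. So the vertices of a block are the finite words $d_1\lambda_1\cdots d_k\lambda_k$, and \eqref{eq:transport} determines all transports.

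For a finite $\calE$-tree $B$, let $\bbT(B)$ be obtained by replacing each vertex by its block, with the two stems of each edge laid end to end. The vertices of $B$ are \defterm{active}. At an active vertex of $\calE$-type $(x,D,r)$, the directions in $D$ are active. In the stem of $d\in D$, the top of a block of colour $(y,e,e',\gamma)$ is active if there is an $\calE$-type $(y,D',r')$ with $e,e'\in D'$ and $\gamma r'(e)=r(d)$; this is then its $\calE$-type. All other blocks on stems of active vertices are \defterm{passive}, and contain no active vertices.
\end{Def}

The active vertices are closed under medians and form an $\calE$-tree. By a \defterm{finite subtree} we mean a nonempty finite set of active vertices closed under medians.

\begin{Def}[Admissible maps]
Consider isomorphisms $g:\bbT(B)\to\bbT(B')$ equipped with lifts $\tilde\tau(w,d)\in\tilde\Gamma$ of all the $\tau(v_w,d)$. Such a $g$ maps a block \defterm{identically} onto another if it is the identity on words, with all $v_w$ and all lifts trivial there. It is \defterm{standard} on a part of the stem $(w,d)$ if it maps the block at each $\lambda$ in that part identically onto the block at $\tilde\tau(w,d)\lambda$ in the stem $(gw,v_wd)$. It is \defterm{admissible} if:
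\begin{enumerate}
\item it restricts to an isomorphism of the $\calE$-trees of active vertices;
\item it maps passive blocks identically onto passive blocks;
\item at each active vertex it is standard on a nonempty initial segment of every stem, and on the whole stem if the direction is not active.
\end{enumerate}
Let $\bbT$ be the block of the root type, and call its top the \defterm{root}. Let $\calG(\calE)$ be its group of admissible automorphisms.
\end{Def}

If $\calE'\le\calE$, then $\calG(\calE')\le\calG(\calE)$. To see this, let $g\in\calG(\calE')$. It suffices to check that the top of an $\calE'$-passive block and its image are both $\calE$-inactive or have the same $\calE$-type. In an $\calE'$-inactive direction this holds because $g$ is standard. In an $\calE'$-active direction, the status of the top depends only on its type, its two directions containing $\calE'$-active vertices, and the cosets transported from those vertices. All of these are preserved by $g$.

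\begin{lem}\label{lem:homog}
\begin{enumerate}
\item Every finite $\calE$-tree is isomorphic to a finite subtree of $\bbT$.
\item Every isomorphism between finite subtrees extends to an element of $\calG(\calE)$.
\item The elements inducing the identity isomorphism of a given finite subtree form an extension of a displaceable group by a displaceable group.
\end{enumerate}
\end{lem}
\begin{proof}
Let $B'$ be obtained from a finite $\calE$-tree $B$ by adding one vertex $w$, as a leaf or inside an edge, next to $u\in B$. In the corresponding stem of $u$ in $\bbT(B)$, choose a point $\lambda$ whose colour matches the type, occupied directions and transport of $w$. We define an admissible map $\bbT(B')\to\bbT(B)$ fixing $B$ and sending $w$ to the top at $\lambda$. Write $\bar\Lambda$ for a reversed stem, and read all colours along a line from its near end, using \eqref{eq:transport}. Between $u$ and $w$, the two trees have blocks arranged as $\Lambda+\bar\Lambda$ and $\Lambda_{<\lambda}+\bar\Lambda$. Beyond $w$ they have $\Lambda$ and $\Lambda+\Lambda_{>\lambda}$, each followed by $\bar\Lambda$ in the case of an edge. By Lemma \ref{lem:line}(2), these coloured orders are isomorphic by maps which are the identity near the vertices of $B'$. Map blocks identically along these isomorphisms, and map all other stems identically.

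Iterating, we get admissible maps $\bbT(B')\to\bbT(B)$ fixing $B$, with all $v_w$ trivial, for every finite extension $B\subseteq B'$. Any finite $\calE$-tree can be joined by an edge to a vertex of root type, so (1) follows. In one step, $\lambda$ can be any point with active top on a stem of a vertex of $B$. Pulling back shortens the words in its block and preserves the lengths of the others. So every finite set of active vertices lies in the image of some $B'$. It follows that for every finite subtree $B$ of $\bbT$ there is an admissible map $\bbT(B)\to\bbT$ which is the identity on $B$.

An isomorphism $B\to B'$, with any choice of lifts, extends to $\bbT(B)\to\bbT(B')$ by the standard maps on all stems. This proves (2). It also shows that the group in (3) maps, by its lifts at $B$, onto a product of copies of $\ker(\tilde\Gamma\to\Gamma^+)$. The kernel is the direct product, over the edges and unoccupied active directions of $B$, of the groups of elements supported there and trivial near $B$. We show that each factor is displaceable. Let $H$ be a finitely generated subgroup of it.

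For an edge, $H$ is supported on the blocks of a bounded interval $(\lambda,\mu)$ of $\Lambda+\bar\Lambda$. By Lemma \ref{lem:line}(2), this coloured order has an automorphism $\delta$ which is trivial near both ends, with $\delta\lambda>\mu$. Let $\delta$ move blocks identically, and define $\psi$ as in Example \ref{eg:perm}. Each $\psi(h)$ is admissible, since it is trivial near $B$ and agrees with a finite product on any finitely many blocks.

For an unoccupied direction, choose an active top in an initial segment on which $H$ is trivial. Choose an active vertex $u$ in a direction at this top which leaves the line. Under an identification with $\bbT(B\cup\{u\})$, the group $H$ is supported on the new edge and is trivial near its ends. So the previous case applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tree}]
Write $\calG=\calG(\calE)$. Let $\Vx$ be the set of active vertices. Let $\Arc$ consist of the ordered pairs of distinct active vertices, preordered by inclusion of segments. Let $\Link\subseteq\Vx\times\Arc$ be the incidence relation. Any two directions along a common segment are related by a well-defined product of elements $\gamma$ and $t$, which matches their cosets. So sending an arc to the coset of its first direction gives the right vertical functor below. The other two record types and directions.
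\[\begin{tikzcd}
\calG\ltimes\Vx\ar[d]&\calG\ltimes\Link\ar[l]\ar[r]\ar[d]&\calG\ltimes\Arc\ar[d]\\
\calV_\calE&\calS_\calE\ar[l]\ar[r]&\calA_\calE
\end{tikzcd}\]
The left square commutes, and the right one commutes up to a canonical natural isomorphism. Let $P'(\calE)$ be the double mapping cylinder of the top row, lengthened by one interval to accommodate that isomorphism. It maps naturally to $B\calG$ and $P(\calE)$.

Pass to an ultraproduct. By \L o\'s's theorem we still have a tree satisfying Lemma \ref{lem:homog}(1) and (2), and the groups in (3) are now null. The space $\Cyl(\Vx\leftarrow\Link\to\Arc)$ is equivalent to the poset of all segments, including single vertices. This is the directed union of the corresponding posets for finite subtrees, which are contractible (delete leaves one at a time). So $P'(\calE)\to B\calG$ is a weak equivalence. It remains to show that the vertical functors are $\calU$-equivalences.

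For the left one this is Lemma \ref{lem:null}(2). For the middle one, the segments through a vertex which meet one or two given active directions form a nonempty family closed under intersection. By Quillen's Theorem A \cite{quillen}, $\Link$ is equivalent to the preorder of vertices with one or two active directions. Then Lemma \ref{lem:null}(2) applies again.

For the right one, call a vertex with two active directions a \defterm{turn}. Let $\Turn$ be the poset of nonempty finite sets of turns lying along a common segment. Every arc contains a turn, and the arcs containing a given element of $\Turn$ are closed under intersection. By Theorem A, the incidence relation maps by equivariant weak equivalences to $\Arc$ and $\Turn$, compatibly with the functors to $\calA_\calE$. So we may replace $\Arc$ by $\Turn$.

Let $\calC$ be the category of nonempty finite linear $\calE$-trees with a turn at each vertex containing its occupied directions, and embeddings preserving these turns. By Lemma \ref{lem:null}(2), $\calG\ltimes\Turn\to\calC$ is a $\calU$-equivalence. An object of the homotopy fibre of $\calC\to\calA_\calE$ is such a tree with a trivialization of its transport, which in particular orients it. Appending a fixed trivialized turn at the positive end is a functor receiving natural transformations from the identity and from a constant functor. So the fibre is contractible.
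\end{proof}

\section{The construction}\label{sec:construction}

Let $Y$ be a simply connected simplicial profinite set, and take $(G^n,S^n)$ as in Theorem \ref{thm:chain}. Put $X_n=\beta BG^n/\beta\calS^n$. We apply Theorem \ref{thm:tree} twice: first to form wedges of the $X_n$, and then to glue these wedges into a telescope.

\begin{lem}\label{lem:wedge}
There are systems of groups $V$ and $\Theta$, indexed by $J=I\times\nats$, with sign homomorphisms whose kernels satisfy $V^+\le\Theta^+$, and involutions $s\in\bigcap_jV_j$ and $\iota\in\bigcap_j\Theta_j$ of sign $-1$, such that:
\begin{enumerate}
\item the pointed homotopy pushout of
\[\beta BV/B\langle s\rangle\leftarrow\beta BV^+\to\beta B\Theta/B\langle\iota\rangle\]
is joined to $Y$ by homology isomorphisms;
\item in any ultraproduct, a homomorphism from $V$ (or $\Theta$) to a $\calU$-small group is trivial if it kills $s$ (or $\iota$).
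\end{enumerate}
\end{lem}
\begin{proof}
Let $\Omega_0=\bigcup_nS_0^n\sqcup\bigcup_nG_0^n$, and let $\Omega\supseteq\Omega_0$ have larger cardinality. Let $\Sigma$ be the group of permutations of $\Omega$ with support of size at most $|\Omega_0|$. Let the Klein group $Q=\langle a\rangle\times\langle b\rangle$ act on $\Omega$, trivially on $\Omega_0$ and freely elsewhere. Each $G_i^n$ is a subgroup of $\Sigma$ commuting with $Q$.

Consider the pattern with $\Gamma=Q\times\ints/2$, $\Gamma^+=Q$, and every $t(e,d)$ equal to the generator of $\ints/2$. Its types are the $n\in\nats\cup\{\infty\}$, all with directions $\Omega$. The morphisms between any two types are the elements of $\Sigma\rtimes Q$, and $\tau$ is the projection to $Q$.

For $c\in\{1,a,b\}$ and $(i,m)\in J$, we define a reduction $\calE^c_{i,m}$ with group $\langle c\rangle\times\ints/2$. Its types are the pairs $(n,q)$ with $q\in\{1,a\}$, where $r$ is constantly the coset of $q$. For $c=a$ we use only $q=1$. The root type is $(\infty,1)$. The \defterm{rank} of $(n,q)$ is $n$, with the following exceptions for $c=b$:
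\[\operatorname{rank}(n,a)=n+1,\qquad\operatorname{rank}(0,1)=\infty.\]
Types of rank greater than $m$ are \defterm{generic}. They have directions $\Omega$, and the morphisms $(n,q)\to(n',q')$ between them are the elements of $\Sigma qq'\langle c\rangle$. A type of rank $k\le m$ has directions $S_i^k$ and automorphism group $G_i^k$. For $c=b$, the morphisms between the two types of rank $k\le m$ are the elements of $G_i^ka$. There are no other morphisms.

These reductions decrease with $(i,m)$, and $\calE^1\le\calE^a,\calE^b$. Put $V=\calG(\calE^a)$ and $\Theta=\calG(\calE^b)$. For a vertex $w$ of $\bbT$, let $q(w)$ be the $Q$-component of its transport to the root. For $g\in\calG(\calE^c)$, the product $q(w)q(gw)\tau(v_w)$ is independent of $w$ and lies in $\langle c\rangle$. This defines the signs. The reductions $\calE^1$ and $\calE^a$ have the same active vertices and directions, and comparing their morphisms gives $V^+=\calG(\calE^1)\le\Theta^+$.

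Let $\omega\in\Sigma$ be an involution with support $\Omega_0$. For $c=a,b$, the involution $\omega c$ of $\Omega$ has no fixed point. Let it act at the root. On each pair of stems that it exchanges, use the standard maps given by a lift of $c$ and its inverse. This defines $s$ and $\iota$.

Let $P^\gen=\Cyl(\calV^\gen\leftarrow\calS^\gen\to\calA)$ be the subsystem of $P(\calE^c)$ given by the generic types. In $\Sigma\rtimes\langle c\rangle$, the pointwise stabilizer of at most two points maps onto $\langle c\rangle$ with displaceable kernel. By Lemma \ref{lem:null}(2), the functors $\calV^\gen\to B\langle c\rangle$ and $\calS^\gen\to B\langle c\rangle\times\calF$ are uniform equivalences. Hence so is $\calS^\gen\to\calA$. It follows that the map to $P^\gen$ from a point, $B\langle s\rangle$ or $B\langle\iota\rangle$, for $c=1,a,b$ respectively, is a uniform equivalence. This map factors through $P'(\calE^c)$, at the root.

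A simplex of $\beta\calV_{\calE^c}$ or $\beta\calS_{\calE^c}$ is either generic at all levels, or lies over one isomorphism class of types of finite rank $k$ at all levels with $m\ge k$. So $\beta P(\calE^c)/\beta P^\gen$ is equivalent to a wedge with one copy of $X_k$ for each such class. By Theorem \ref{thm:tree} and Lemma \ref{lem:transfer}, the diagram in (1) is joined by homology isomorphisms of pointed diagrams to
\[\bigvee_{n\ge0}X_n\longleftarrow\bigvee_{n\ge0}(X_n\vee X_n)\longrightarrow\bigvee_{n\ge1}X_n.\]
The left map is the fold map. The right map sends the second copy of $X_n$ to $X_{n+1}$, and the first copy to $X_n$, or to the base point if $n=0$. The homotopy pushout is the telescope $(\varinjlim X_n)/X_0$. This is the cofibre of
\[(\varinjlim\beta\calS^n)/\beta\calS^0\to(\varinjlim\beta BG^n)/\beta BG^0,\]
so (1) follows from Theorem \ref{thm:chain}.

In an ultraproduct, $P(\calE^c)$ is obtained from $P^\gen$, up to homotopy, by attaching mapping cylinders of functors $\calS(G,S)\to BG$. These have connected source and are surjective on $\pi_1$, because a complete graph is connected. So $\pi_1P^\gen\to\pi_1P(\calE^c)$ is onto, and (2) follows from Theorem \ref{thm:tree}.
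\end{proof}

\begin{thm}\label{thm:groups}
There is a system of groups $\calG$ with $|\beta B\calG|\simeq|Y|$.
\end{thm}
\begin{proof}
Apply Lemma \ref{lem:vertex} to $V$ and $s$, obtaining $(W,D)$ and $\rho$. For $d\in D_0$, let $m_d\in\{1,s\}$ have the sign of $d$. For $e\neq d$, let $p(d,e)$ be the element of the coset marking $\{d,e\}$ which has the sign of $d$. Put $h(d,e)=m_d^{-1}p(d,e)\in V_0^+$.

Define a pattern with $\Gamma=\Theta_0$, $\Gamma^+=\Theta_0^+$ and a single type, having automorphism group $W_0$ and directions $D_0$, by
\[\tau(w,d)=m_{wd}^{-1}\,\rho(w)\,m_d,\qquad t(e,d)=h(e,d)\,\iota\,h(d,e)^{-1}.\]
The axioms hold because $V_0^+\le\Theta_0^+$, $\iota^2=1$ and $h(wd,we)=\tau(w,d)h(d,e)$. The triples $(\Theta_j,W_j,D_j)$, with trivial cosets, are reductions of this pattern. Let $\calG$ be the resulting system of groups. As $\tau$ and $t$ depend only on $\rho$ and the markings, Theorem \ref{thm:tree} and Lemma \ref{lem:vertex} join $B\calG$ by uniform equivalences to $\Cyl(BV\leftarrow\calM\to B\Theta)$.

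At each level, and in each ultraproduct, $\calM$ has three isomorphism classes of objects. One is a point of sign $+1$, with automorphism group $V^+$. The others are the pairs with coset $\langle s\rangle$ and signs $(+1,+1)$ or $(+1,-1)$. Their automorphism groups have order two, and are generated by the transposition together with $1$ or $s$ respectively. The group $V^+\times\ints/2$ acts freely and transitively on the morphisms from the point to either pair. So $\calM$ is equivalent to the three classifying spaces joined by two edges. For these edges we take the inclusions of the first entry, which map to identities in $V$ and $\Theta$. Thus $B\calG$ is joined by uniform equivalences to
\[Z=\Cyl\big(BV\leftarrow BV^+\vee B\ints/2\vee B\ints/2\to B\Theta\big),\]
where the two involutions map to $1,s$ in $V$ and to $\iota,\iota$ in $\Theta$.

The subspace $\Cyl(B\langle s\rangle\leftarrow B\ints/2\vee B\ints/2\to B\langle\iota\rangle)$ is acyclic, since its Mayer--Vietoris map on reduced homology is $(x,y)\mapsto(y,x+y)$. Collapsing it in $\beta Z$ leaves the pushout of Lemma \ref{lem:wedge}(1). Hence $\beta B\calG\sim Y$.

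By Fact \ref{fact:bousfield}, it remains to show that $H=\pi_1(\beta B\calG)$ is trivial. In any ultraproduct, the first involution gives $\iota=1$ in $\pi_1Z$, and then the second gives $s=1$. As $V$ and $\Theta$ generate $\pi_1Z$, Lemma \ref{lem:wedge}(2) shows that it has no nontrivial $\calU$-small quotient. The same therefore holds for every ultraproduct of $\calG$.

The group $H$ is generated by the edges of $\beta B\calG$, which are the ultrafilters $p$ on $\calG_0$ containing all the $\calG_j$. Fix one. On the set $\{(g,j):g\in\calG_j\}$ choose an ultrafilter which projects to $p$ and along which $j$ is eventually above every index. Let $\calU$ be its product with a regular ultrafilter on a large enough set, so that $H$ is $\calU$-small. Pushing $\calU$ forward along tuples defines a simplicial map
\[B\Big(\prod\calG_j/\calU\Big)\to\beta B\calG\]
whose image contains $p$. The induced homomorphism to $H$ is trivial, so $p=1$ in $H$.
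\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Theorem \ref{thm:nec} gives $(1)\Rightarrow(2)$. Theorems \ref{thm:groups} and \ref{thm:tors} give the converse.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{eg}[Countable complexes]\label{eg:countable}
A countable CW complex is equivalent to the realization of a countable simplicial set. Write this as an increasing union of finite pointed subcomplexes, and let $Y$ be their mapping telescope with the base ray collapsed. Under each face or degeneracy map, every simplex other than the base point has finitely many preimages. So these maps are continuous if $Y_n$ is topologized as a one-point compactification, with the base point at infinity. Thus $Y$ is a simplicial profinite set.

By Theorem \ref{thm:main}, \emph{every countable simply connected CW complex has the form $|\Mod(T)|$}. This includes $K(\ints,n)$ and $K(\mathbb Q,n)$ for $n\ge2$, and the classifying space of every connected Lie group. In particular, any sequence of countable abelian groups is the sequence $\pi_2,\pi_3,\dots$ of a theory with trivial Lascar group.
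\end{eg}

\begin{eg}[A space which comes from no theory]\label{eg:analytic}
Fix a prime $p$. Let $A=\ints_p\cap L$, where $L$ is a $\mathbb Q$-subspace of $\mathbb Q_p$ containing $1$. We claim that if $A\cong H_n(Y)$ for a simplicial profinite set $Y$, then $A$ is an analytic subset of $\ints_p$.

Choose a cycle $z$ representing $1$. For $x\in\ints_p$, let $x_k\in\{0,\dots,p^k-1\}$ be its residue modulo $p^k$. Then $x\in A$ if and only if there are cycles $w_k$ and chains $b_k$ with
\[w_0-x_kz-p^kw_k=\partial b_k\qquad(k\in\nats).\]
Indeed, if $x\in A$, let $w_k$ represent $(x-x_k)/p^k\in A$. Conversely, the equations force $w_0$ to represent $x$.

Consider the set of $(x,\nu)\in\ints_p\times\nats^\nats$ for which there is a solution with $w_k$ and $b_k$ of norm at most $\nu_k$. Chains of bounded norm are parametrized by a compact space, on which each equation is a closed condition. So the bounded system is solvable as soon as each finite part is, and a finite part involves only finitely many $x_k$ and $\nu_k$. Hence this set is closed, and its projection $A$ is analytic.

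There are $2^{2^{\aleph_0}}$ such groups $A$ and only $2^{\aleph_0}$ analytic sets. If $A$ is not analytic, then by Theorem \ref{thm:nec} it is not a homology group of any $|\Mod(T)|$. So neither $K(A,2)$ nor the three-dimensional Moore space $M(A,2)$ comes from a first-order theory, although by \cite{CY1} both come from abstract elementary classes.
\end{eg}

\begin{rmk}
The theories built here have large languages, and we make no claim about which types are realized in a countable language. Theorem \ref{thm:nec} and Example \ref{eg:analytic} need no hypothesis on $\pi_1$, but we do not characterize the types with nontrivial fundamental group. Simple connectivity enters through Lemma \ref{lem:extend}, where it lets us send long paths to the base point.
\end{rmk}

\end{document}
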